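\documentclass{amsart}

\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}[cor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[cor]{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Rigid and ergodic quasi-periodic cocycles]{Rigid and ergodic quasi-periodic cocycles in compact Lie groups}
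\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider smooth cocycles over a Diophantine translation of a torus, with values in a compact simple Lie group. Near the constants, Eliasson proved for $\SO(3)$ that a generic cocycle is uniquely ergodic. We show that generic ergodicity fails globally once there are two frequencies. For $\SO(7)$, $\SO(8)$ and all exceptional groups there is an open set of null-homotopic cocycles none of which is ergodic. This set is a single conjugacy class. We also determine all open conjugacy classes: they come from commuting elements with finite centralizer.
\end{abstract}

\maketitle

\section{Introduction and main result}

This paper concerns the density of \emph{ergodic} cocycles among the smooth quasi-periodic cocycles with values in a compact connected Lie group $G$. Fix $\alpha\in\R^d$ and let $\T^d=\R^d/\Z^d$. A map $A\in C^\infty(\T^d,G)$, which we call a \emph{cocycle}, defines the skew product
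$$
T_A:\T^d\times G\to\T^d\times G,\qquad T_A(x,g)=(x+\alpha,A(x)g).
$$
We say that $A$ is ergodic if $T_A$ is ergodic for Haar measure. In that case $T_A$ is uniquely ergodic \cite[Chapter 3]{Fu}. Two cocycles $A,A'$ are \emph{conjugate} if
\begin{equation}\label{eq:conj}
A(x)=B(x+\alpha)A'(x)B(x)^{-1}
\end{equation}
for some $B\in C^\infty(\T^d,G)$. Throughout the paper $\alpha$ is \emph{Diophantine}: there are $c>0$ and a positive integer $\tau$ such that
\begin{equation}\label{eq:dioph}
\dist(\langle k,\alpha\rangle,\Z)\geq c|k|^{-\tau}\qquad\mbox{for all } k\in\Z^d\setminus\{0\}.
\end{equation}

Near the constants the basic result is due to Eliasson.

\begin{thm*}[\cite{El}]
For $G=\SO(3)$, a generic analytic cocycle sufficiently close to a constant is uniquely ergodic.
\end{thm*}

Karaliolios \cite{Ka1} treats smooth cocycles near the constants in $\SU(2)$. For $d=1$ he also shows that the local picture is the global one: unique ergodicity is generic among the null-homotopic cocycles in a compact semisimple group, the frequency being allowed to vary. That step rests on the density of reducible cocycles for almost every frequency \cite{Kr2,Ka2}, which is proved by one-dimensional renormalization. As far as we know, it has been open whether ergodic cocycles are dense among the null-homotopic ones over a given Diophantine translation when $d\geq2$. Here we show that in general they are not. Our main theorem is as follows.

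\begin{thm}\label{thm:main}
Let $d\geq 2$, and let $G$ be a compact connected Lie group of type
\begin{equation}\label{eq:list}
B_3,\quad D_4,\quad G_2,\quad F_4,\quad E_6,\quad E_7\quad\mbox{or}\quad E_8 .
\end{equation}
There is a null-homotopic cocycle whose conjugacy class is open in $C^\infty(\T^d,G)$. For every $A$ in this class, $T_A$ has a nonconstant smooth invariant function. In particular, $T_A$ is neither ergodic nor topologically transitive.
\end{thm}

The proof also gives open sets of non-ergodic cocycles in the $C^r$ topology for large finite $r$. For $\SO(7)$ there is a simple example which works for every Diophantine $\alpha$. Write $e(t)=e^{2\pi i t}$ and $\R^7=\R\oplus\C^3$, and put
\begin{equation}\label{eq:example}
A(x)(t,z_1,z_2,z_3)=\bigl(-t,\ e(x_1)\bar z_1,\ e(x_2)\bar z_2,\ e(-x_1-x_2)\bar z_3\bigr).
\end{equation}

The same cocycles stay rigid in certain noncompact groups.

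\begin{cor}\label{cor:lyap}
Let $d\geq 2$, and let $G$ be $\SO_0(7,1)$ or the complexification of a group in Theorem \ref{thm:main}. There is a nonempty open set of null-homotopic cocycles in $C^\infty(\T^d,G)$ each of which has bounded iterates, and hence only zero Lyapunov exponents.
\end{cor}

By contrast, positive exponents are dense for $\SL_2(\R)$ by Avila \cite{Av}, and for symplectic and pseudo-unitary groups by Xu \cite{Xu}.

Our second theorem determines the scope of the construction. Let $h=(h_0,\dots,h_d)$ be a tuple of commuting elements of $G$, and let $e_1,\dots,e_d$ be the standard basis of $\Z^d$. A \emph{frame} for $h$ is a smooth map $\Phi:\R^d\to G$ with
$$
\Phi(x+e_j)=\Phi(x)h_j,\qquad 1\leq j\leq d .
$$
Since the $h_j$ commute, the map
\begin{equation}\label{def:flat}
A(x)=\Phi(x+\alpha)\,h_0^{-1}\,\Phi(x)^{-1}
\end{equation}
is $\Z^d$-periodic. We call it a \emph{flat cocycle} with \emph{holonomy} $h$. Constant cocycles and their conjugates are flat. The \emph{centralizer} of $h$ is the group of elements of $G$ that commute with every $h_j$.

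\begin{thm}\label{thm:class}
Let $G$ be a compact connected Lie group with simple Lie algebra.
\begin{enumerate}
\item A cocycle has an open conjugacy class if and only if it is flat with a holonomy whose centralizer is finite.
\item Let $\F$ be the set of flat cocycles with a holonomy whose centralizer is infinite. The ergodic cocycles form a dense $G_\delta$ subset of the $C^\infty$ closure of $\F$.
\end{enumerate}
\end{thm}

So a flat cocycle either has an open conjugacy class or is a limit of ergodic cocycles. Commuting elements of $\SU(n)$ or $\Sp(n)$ lie in a common maximal torus, so these groups have no open conjugacy classes. We do not decide whether ergodic cocycles are dense for them when $d\geq 2$.

\subsection{Motivation}
Generic ergodicity of compact group extensions is known in several other settings. We recall three.

\begin{example}
Over a transitive Anosov diffeomorphism, the ergodic smooth extensions by a compact connected Lie group contain an open and dense set. See Brin \cite{Br} and Field--Parry \cite{FP}.
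\end{example}

\begin{example}
Ergodicity is generic in the closure of the coboundaries in the $C^0$ topology, by Glasner--Weiss \cite{GW}. Nerurkar \cite{Ne} proves a smooth version over bases with fast periodic approximation.
\end{example}

\begin{example}\label{ex:abelian}
Let $G$ be a torus. By \eqref{eq:dioph}, a null-homotopic cocycle is conjugate to a constant, namely its mean value. This value moves freely under perturbation, and a generic value gives an ergodic cocycle.
\end{example}

The mean value in Example \ref{ex:abelian} is present throughout the local theory of quasi-periodic cocycles; see \cite{Kr1,FK}. Each step of a conjugation scheme removes the oscillating part of a perturbation and leaves a part of its mean. What is left moves the constant towards resonances, and the resonances produce ergodicity. In the frame of a flat cocycle, the mean is replaced by an average over the group generated by the holonomy. If that group fixes no nonzero vector of the Lie algebra, the average is always zero and nothing is left.

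Removing constant modes by twisted boundary conditions is a familiar device in gauge theory. The commuting triples that we use were studied in that context by Witten \cite{Wi}, and were classified by Kac--Smilga \cite{KS} and Borel--Friedman--Morgan \cite{BFM}.

\subsection{Outline of paper}
In Section \ref{sec:main} we reduce Theorem \ref{thm:main} and Corollary \ref{cor:lyap} to a local rigidity statement, Theorem \ref{thm:rigid}. Section \ref{sec:twisted} diagonalizes the linear operator attached to a flat cocycle. Theorem \ref{thm:rigid} then follows in Section \ref{sec:rigid} from a Newton scheme of the usual kind \cite{Mo}, in which no parameters have to be excluded.

Theorem \ref{thm:class} is proved in Section \ref{sec:class}. For part (1) we show that an open conjugacy class forces the orbit closures of $T_A$ to be finite covers of the base. For part (2) we use resonant conjugations, as in \cite{El,Kr1,Ka1}, to replace an ergodic average by a product of averages over tori of $G$. A category argument in the manner of Fathi--Herman \cite{FH} finishes the proof.

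\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We write $\g$ for the Lie algebra of $G$. In the next theorem $G$ need not be compact.

\begin{thm}\label{thm:rigid}
Let $G$ be a closed subgroup of $\GL_n(\R)$, and let $A$ be a flat cocycle whose holonomy generates a finite group $\Gamma$. Suppose that $\Ad\Gamma$ fixes no nonzero vector of $\g$, and put $r_1=d+6\tau+4$. Then every $A'\in C^{r_1}(\T^d,G)$ which is sufficiently $C^{r_1}$-close to $A$ satisfies \eqref{eq:conj} for some continuous $B:\T^d\to G$. If $A'$ is smooth, then $B$ can be taken smooth.
\end{thm}

The holonomies come from the following classification. For the types $B_3$, $D_4$ and $G_2$ we write them down in Section \ref{subsec:examples}.

\begin{thm*}[\cite{KS,BFM}]
A simply connected compact simple Lie group contains three commuting elements with finite centralizer if and only if its type is in the list \eqref{eq:list}.
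\end{thm*}

\begin{rem}\label{rem:integral}
Let $A$ be flat with frame $\Phi$, and suppose that its holonomy generates a finite group $\Gamma$. Then
$$
\T^d\times G\to\Gamma\backslash G,\qquad (x,g)\mapsto\Gamma\,\Phi(x)^{-1}g
$$
is a well defined smooth surjection. It is $T_A$-invariant, because \eqref{def:flat} gives $\Phi(x+\alpha)^{-1}A(x)=h_0^{-1}\Phi(x)^{-1}$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\widetilde G$ be the universal cover of $G$. Choose commuting elements $h_0,h_1,h_2\in\widetilde G$ with finite centralizer, and put $h_j=1$ for $j>2$. The group they generate lies in their centralizer, so it is finite. It fixes no nonzero vector of $\g$, since the fixed vectors form the Lie algebra of the centralizer.

The pair $h_1,h_2$ defines a flat principal $\widetilde G$-bundle over $\T^2$. This bundle is trivial, as $\widetilde G$ is connected and simply connected. A smooth section of it is a frame $\Phi$ depending only on $(x_1,x_2)$. The flat cocycle \eqref{def:flat} factors through $\T^2$, so it is null-homotopic because $\pi_1(\widetilde G)=\pi_2(\widetilde G)=0$.

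Project the holonomy, the frame and the cocycle to $G$. By Theorem \ref{thm:rigid}, the conjugacy class of the resulting cocycle $A$ contains a neighborhood of $A$. Conjugation by a fixed $B$ is a homeomorphism of $C^\infty(\T^d,G)$, so the class is open. Remark \ref{rem:integral} gives a nonconstant smooth invariant function for $T_A$. If \eqref{eq:conj} holds, then $(x,g)\mapsto(x,B(x)g)$ conjugates $T_{A'}$ to $T_A$, so $T_{A'}$ has such a function too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lyap}]
A group with no nonzero fixed vector in $\g$ has none in $\g\otimes\C$. So Theorem \ref{thm:rigid} applies to the cocycle above inside the complexified group. It also applies to \eqref{eq:example} inside $\SO_0(7,1)$, as we check in Section \ref{subsec:examples}. In each case all nearby cocycles are conjugate to one with values in a compact group, so their iterates are bounded.
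\end{proof}

The proof of Theorem \ref{thm:rigid} is in Section \ref{sec:rigid}. The next section contains the linear algebra that it needs.

\section{Space of twisted functions}\label{sec:twisted}

Let $h_0,\dots,h_d$ act by commuting unitary operators on a finite-dimensional Hermitian space $V$. A function $u:\R^d\to V$ is \emph{twisted} if
$$
u(x+e_j)=h_j^{-1}u(x),\qquad 1\leq j\leq d .
$$
We give the twisted functions the inner product of $L^2([0,1]^d,V)$. The operator
\begin{equation}\label{def:U}
(Uu)(x)=h_0\,u(x+\alpha)
\end{equation}
acts unitarily on them.

Choose an orthonormal basis of $V$ made of joint eigenvectors. For a basis vector $v$, write $h_jv=e(\theta_j)v$ for $0\leq j\leq d$, and put $\theta=(\theta_1,\dots,\theta_d)$. The functions
$$
u_{v,\ell}(x)=e(\langle\ell,x\rangle)\,v,\qquad \ell\in\Z^d-\theta,
$$
form an orthonormal basis of the twisted functions, and
\begin{equation}\label{eq:eigen}
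Uu_{v,\ell}=e(\langle\ell,\alpha\rangle+\theta_0)\,u_{v,\ell}.
\end{equation}

\begin{lem}\label{lem:divisors}
Let $m\geq1$, and suppose that $h_j^mv=v$ for all $j$. Unless $\ell=0$ and $v$ is fixed by every $h_j$, one has
$$
\bigl|1-e(\langle\ell,\alpha\rangle+\theta_0)\bigr|\geq c'(1+|\ell|)^{-\tau},
$$
where $c'>0$ depends only on $\alpha$ and $m$.
\end{lem}

\begin{proof}
We have $m\theta_0\in\Z$ and $m\ell\in\Z^d$. If $\ell\neq0$, then \eqref{eq:dioph} gives
$$
\dist(\langle\ell,\alpha\rangle+\theta_0,\Z)\geq\frac1m\dist(\langle m\ell,\alpha\rangle,\Z)\geq c\,m^{-1-\tau}|\ell|^{-\tau}.
$$
If $\ell=0$, then $\theta\in\Z^d$, so $v$ is fixed by $h_1,\dots,h_d$. If it is not fixed by $h_0$, then $\dist(\theta_0,\Z)\geq1/m$.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

Let $\Phi$ and $h$ be the frame and the holonomy of $A$, and let $m$ be the order of $\Gamma$. We apply Section \ref{sec:twisted} to the action of $\Gamma$ by conjugation on $\g\otimes\C$, with an invariant inner product. Twisted functions are $m\Z^d$-periodic. We use the Sobolev norms on $\R^d/m\Z^d$,
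$$
\|F\|_r^2=\sum_{\ell}(1+|\ell|)^{2r}|\widehat F(\ell)|^2,
$$
for integers $r\geq d$. These control the uniform norm and, up to a constant factor, are Banach algebra norms on matrix-valued functions. The operator $U$ preserves each of them.

A cocycle $A'$ near $A$ can be written as
$$
A'(x)=\Phi(x+\alpha)\,h_0^{-1}e^{F(x)}\,\Phi(x)^{-1},
$$
where $F=\log(\Phi^{-1}A^{-1}A'\Phi)$ is a small twisted function with values in $\g$. If $Y$ is another such function, then $\Phi e^Y\Phi^{-1}$ is $\Z^d$-periodic. Conjugating $A'$ by it replaces $F$ with the twisted function
\begin{equation}\label{eq:step}
F'=\log\bigl(e^{UY}e^Fe^{-Y}\bigr)=F-(Y-UY)+R(UY,F,Y).
\end{equation}
Here $R$ is a smooth map defined near $0\in\g^3$, with $R(0)=0$ and $DR(0)=0$. By Moser's composition estimate \cite{Mo}, there is $\delta>0$ such that
$$
\|R(W)\|_r\leq C_r\|W\|_d\|W\|_r\qquad\mbox{whenever } \|W\|_d\leq\delta \mbox{ and } r\geq d .
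$$

For $N\geq1$, let $S_N$ be the projection onto the modes with $1+|\ell|\leq N$. Since $\Gamma$ has no nonzero fixed vector, the bound in Lemma \ref{lem:divisors} holds for every mode. Hence the equation $Y-UY=S_NF$ has a unique twisted solution. It is $\g$-valued by uniqueness, and $\|Y\|_r\leq CN^\tau\|F\|_r$. With this choice, \eqref{eq:step} gives
\begin{equation}\label{eq:estimate}
\|F'\|_r\leq N^{-s}\|F\|_{r+s}+C_rN^{2\tau}\|F\|_d\|F\|_r,\qquad r\geq d,\ s\geq0,
\end{equation}
provided $N^\tau\|F\|_d$ is smaller than a fixed positive constant.

We iterate this step with $N_j=N_0^{(3/2)^j}$, starting from $F_0=F$. It produces functions $F_j$ and $Y_j$. We claim that if $N_0$ is large and $\|F_0\|_{r_1}\leq N_0^{-4\tau-2}$, then
\begin{equation}\label{eq:decay}
\|F_j\|_d\leq N_j^{-4\tau-2}\qquad\mbox{for all } j .
\end{equation}
Suppose this holds up to the index $j$. Then the steps $0,\dots,j$ are allowed, and \eqref{eq:estimate} with $s=0$ gives
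\begin{equation}\label{eq:high}
\|F_j\|_r\leq\|F_0\|_r\prod_{i\geq0}\bigl(1+C_rN_i^{-2}\bigr)
\end{equation}
for every $r\geq d$. In particular $\|F_j\|_{r_1}\leq1$ if $N_0$ is large. Now take $r=d$ and $s=6\tau+4$ in \eqref{eq:estimate}. For $N_0\geq 1+C_d$ we get
$$
\|F_{j+1}\|_d\leq(1+C_d)N_j^{-6\tau-4}\leq N_j^{-6\tau-3}=N_{j+1}^{-4\tau-2}.
$$
This proves \eqref{eq:decay}.

It follows that $\sum_j\|Y_j\|_d<\infty$. So the products $e^{Y_j}\cdots e^{Y_0}$ and their inverses converge uniformly. The limit $\Psi:\R^d\to G$ of the products satisfies $\Psi(x+e_i)=h_i^{-1}\Psi(x)h_i$ for $1\leq i\leq d$. Since $F_j\to0$, it also satisfies
$$
h_0\Psi(x+\alpha)h_0^{-1}\,e^{F(x)}\,\Psi(x)^{-1}=1 .
$$
Thus $B=\Phi\Psi\Phi^{-1}$ is a continuous $\Z^d$-periodic solution of \eqref{eq:conj}.

Finally, let $A'$ be smooth. By \eqref{eq:high}, the sequence $F_j$ is bounded in every norm. The Cauchy--Schwarz inequality and \eqref{eq:decay} give
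$$
\|Y_j\|_r\leq CN_j^\tau\|F_j\|_d^{1/2}\|F_j\|_{2r-d}^{1/2}\leq C(r,F)\,N_j^{-\tau-1}.
$$
So the products converge in every norm, and $B$ is smooth. \qed

\section{Proof of Theorem \ref{thm:class}}\label{sec:class}

Now $G$ is compact and connected, and $\g$ is simple. For a finite-dimensional unitary representation $V$ of $G$, define the unitary operator
$$
(W_Af)(x)=A(x)^{-1}f(x+\alpha)\qquad\mbox{on } L^2(\T^d,V).
$$
Conjugate cocycles give unitarily equivalent operators. If $A$ is flat with frame $\Phi$, then $f\mapsto\Phi^{-1}f$ identifies $L^2(\T^d,V)$ with the twisted functions, and identifies $W_A$ with the operator $U$ of \eqref{def:U}.

We prove the two parts of the theorem in turn, and then give examples.

\subsection{Open conjugacy classes}
A commuting tuple with finite centralizer generates a finite group with no nonzero fixed vector in $\g$. So one direction of part (1) is Theorem \ref{thm:rigid}. For the other we need two known results.
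\begin{itemize}
\item (Effros \cite{Ef}.) If a Polish group acts continuously and transitively on a Polish space, then each orbit map is open.
\item (Repov\v{s}--Skopenkov--\v{S}\v{c}epin \cite{RSS}, Wilkinson \cite[Theorem B]{Wk}.) Let $M$ be a compact subset of a smooth manifold. If the smooth diffeomorphisms of the manifold that preserve $M$ act transitively on $M$, then $M$ is a smooth submanifold.
\end{itemize}

\begin{lem}\label{lem:orbit}
Suppose that the conjugacy class of $A$ is open. Then the iterates of $T_A$ are equicontinuous. The closure $M$ of the orbit of $(0,1)$ is a smooth submanifold, and the projection $M\to\T^d$ is a surjective submersion.
\end{lem}

\begin{proof}
The Polish group $C^\infty(\T^d,G)$ acts transitively on the class of $A$, which is Polish because it is open. By the theorem of Effros, for small $t\in\R^d$ we can write
\begin{equation}\label{eq:translate}
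A(x+t)=B_t(x+\alpha)A(x)B_t(x)^{-1},
\end{equation}
where $B_t$ is smooth and tends uniformly to $1$ as $t\to0$. Write $T_A^n(x,g)=(x+n\alpha,A_n(x)g)$. Then $A_n(x+t)=B_t(x+n\alpha)A_n(x)B_t(x)^{-1}$ for all $n\in\Z$. Using a bi-invariant metric on $G$, we see that the maps $A_n$, and hence the $T_A^n$, are equicontinuous. In particular $M$ is the closure of the orbit of any of its points.

By \eqref{eq:translate}, the diffeomorphisms $(x,g)\mapsto(x+t,B_t(x)g)$ commute with $T_A$. So do the right translations by elements of $G$. Together they generate a group which is transitive on $\T^d\times G$. An element of this group that sends one point of $M$ into $M$ preserves $M$. Hence $M$ is a smooth submanifold.

These diffeomorphisms cover translations of $\T^d$, so the projection $M\to\T^d$ has constant rank. It is onto, because the translation by $\alpha$ is minimal. Therefore it is a submersion.
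\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}, part (1)]
Suppose that the class of $A$ is open, and let $M$ be as in Lemma \ref{lem:orbit}. Put $H=\{g\in G:Mg=M\}$. Right translations permute the orbit closures, so every fiber of $M\to\T^d$ is a coset $gH$.

The map $T_A|_M$ is minimal and equicontinuous. Hence the closure $E$ of its iterates is a compact abelian group acting simply transitively on $M$. Right translation by an element of $H$ commutes with $E$, and so belongs to $E$. Thus $H$ is a closed subgroup of $E$, and it is abelian.

We claim that $\Ad H$ fixes no nonzero vector of $\g$. Suppose it fixes $X\neq0$. For $(x,g)\in M$ put $X(x)=\Ad(g)X$. This does not depend on $g$, and it is smooth in $x$ because $M\to\T^d$ has smooth local sections. Consider the cocycles
$$
A^s(x)=A(x)\exp(sX(x)),\qquad s\in\R .
$$
In a faithful unitary representation $V$, choose a joint eigenvector $v$ of $H$ and $X$ with $Xv=i\mu v$ and $\mu\neq0$. Let $\chi$ be the character by which $H$ acts on $v$. Extending $\chi$ to a character of $E$, we obtain a continuous function $\varphi:M\to S^1$ and a constant $\lambda\in S^1$ with
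$$
\varphi(x,gk)=\chi(k)\varphi(x,g)\quad(k\in H),\qquad\varphi\circ T_A=\lambda\varphi .
$$
Then $w(x)=\varphi(x,g)^{-1}gv$, for $(x,g)\in M$, is a well defined nonzero element of $L^2(\T^d,V)$. It satisfies $A(x)w(x)=\lambda w(x+\alpha)$ and $X(x)w(x)=i\mu w(x)$. Therefore
$$
W_{A^s}w=\lambda^{-1}e^{-is\mu}w .
$$
For all small $s$, the cocycle $A^s$ is conjugate to $A$. So $W_A$ has uncountably many eigenvalues, which is impossible for a unitary operator on a separable space. This proves the claim.

Hence the centralizer of $H$ is finite. Since $H$ is abelian, $H$ is finite too, and $M\to\T^d$ is a finite smooth covering. Lift $\R^d\to\T^d$ to a map $x\mapsto(x,\Phi(x))\in M$ with $\Phi(0)=1$. The functions
$$
h_j=\Phi(x)^{-1}\Phi(x+e_j)\quad(1\leq j\leq d),\qquad h_0=\Phi(x)^{-1}A(x)^{-1}\Phi(x+\alpha)
$$
are continuous with values in $H$, so they are constant. Thus $A$ is flat, and its holonomy generates a subgroup $\Gamma\subset H$. By Remark \ref{rem:integral}, we have $\Phi(x)^{-1}g\in\Gamma$ for all $(x,g)\in M$. Taking $x=0$ gives $H=\Gamma$. So the holonomy has finite centralizer.
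\end{proof}

\subsection{Averages over tori}
Fix a nontrivial irreducible unitary representation $V$ of $G$ and a continuous function $f:\T^d\to V$. Let $p_A(f)$ be the norm of the orthogonal projection of $f$ onto the fixed space of $W_A$. By the mean ergodic theorem,
\begin{equation}\label{eq:inf}
p_A(f)=\inf_{n\geq1}\Bigl\|\frac1n\sum_{j=0}^{n-1}W_A^jf\Bigr\|_{L^2}.
\end{equation}
For a frame $\Phi$ and a torus $S\subset G$, put
$$
I(\Phi)=\int_{[0,1]^d}\Phi(x)^{-1}f(x)\,dx\in V,\qquad P_Sv=\int_S sv\,ds .
$$
Thus $P_S$ is the orthogonal projection onto the space $V^S$ of vectors fixed by $S$. The first lemma bounds $p_A(f)$ by $I(\Phi)$, and the second shows how to change $I(\Phi)$.

\begin{lem}\label{lem:generic}
Let $A$ be flat with frame $\Phi$ and holonomy $h$, and suppose that the centralizer of $h$ is infinite. Then there are cocycles $A'\in\F$, arbitrarily close to $A$, with $p_{A'}(f)\leq|I(\Phi)|$.
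\end{lem}

\begin{proof}
Let $Z$ be a maximal torus of the centralizer. The closed group generated by $Z$ and the $h_j$ is abelian. By maximality its identity component is $Z$. So there is $m\geq1$ with $h_j^m\in Z$ for all $j$.

For $z\in Z$, let $A'\in\F$ be the flat cocycle with frame $\Phi$ and holonomy $(h_0z,h_1,\dots,h_d)$. It tends to $A$ as $z\to1$. In Section \ref{sec:twisted}, choose the basis vectors $v$ to be eigenvectors of $Z$ as well.

If $Z$ acts on $v$ by a nontrivial character $\chi$, then the eigenvalues \eqref{eq:eigen} are multiplied by $\chi(z)$. For almost every $z$, none of these countably many numbers equals $1$. If $Z$ fixes $v$, then Lemma \ref{lem:divisors} shows that the eigenvalue can equal $1$ only for $\ell=0$.

So for almost every $z$, each fixed vector of $W_{A'}$ has the form $\Phi v$ with a constant $v\in V$. It has norm $|v|$, and $\langle f,\Phi v\rangle=\langle I(\Phi),v\rangle$. The bound follows.
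\end{proof}

\begin{lem}\label{lem:move}
Let $A$ be flat with frame $\Phi$ and holonomy $h$. Let $S$ be a torus in the centralizer of $h$, and let $s_0,\dots,s_d\in S$. There are flat cocycles $A^{(n)}$, with frames $\Phi_n$ and holonomy $(h_0s_0,\dots,h_ds_d)$, such that
$$
A^{(n)}\to A\ \mbox{ in } C^\infty\qquad\mbox{and}\qquad I(\Phi_n)\to P_S\,I(\Phi).
$$
\end{lem}

\begin{proof}
Let $\mathfrak s$ be the Lie algebra of $S$, and let $L\subset\mathfrak s$ be the kernel of the exponential map. Let $\Xi$ be the set of linear maps $\xi:\R^d\to\mathfrak s$ with $\exp\xi(e_j)=s_j$ for $1\leq j\leq d$. It is a coset of the lattice $\Hom(\Z^d,L)$. For $\xi\in\Xi$, the map $\Phi(x)\exp\xi(x)$ is a frame for the new holonomy. Its flat cocycle is
\begin{equation}\label{eq:moved}
\Phi(x+\alpha)\,z_\xi\,h_0^{-1}\,\Phi(x)^{-1},\qquad z_\xi=s_0^{-1}\exp\xi(\alpha).
\end{equation}
This depends on $\xi$ only through the constant $z_\xi$.

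The numbers $\langle k,\alpha\rangle$, $k\in\Z^d$, are dense modulo $1$. So the homomorphism $\kappa\mapsto\exp\kappa(\alpha)$ from $\Hom(\Z^d,L)$ to $S$ has dense image. By compactness of $S$, the set of $\xi\in\Xi$ with $\dist(z_\xi,1)<1/n$ meets every sufficiently large ball in $\Hom(\R^d,\mathfrak s)$.

For a nonzero weight $\mu$ of $\mathfrak s$ on $V$, the set $\{\xi:|\mu\circ\xi|\leq n\}$ lies within bounded distance of a proper subspace. A finite union of such sets misses arbitrarily large balls. Hence we can choose $\xi_n\in\Xi$ with $z_{\xi_n}\to1$ and $|\mu\circ\xi_n|\to\infty$ for every nonzero weight $\mu$.

Put $\Phi_n=\Phi\exp\xi_n$. The cocycles converge by \eqref{eq:moved}. Split
$$
I(\Phi_n)=\int_{[0,1]^d}\exp(-\xi_n(x))\,\Phi(x)^{-1}f(x)\,dx
$$
into weight components. The component of weight zero is $P_SI(\Phi)$. The others tend to zero by the Riemann--Lebesgue lemma.
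\end{proof}

\subsection{Products of projections}
We now apply Lemma \ref{lem:move} repeatedly, along enough tori to generate $G$.

\begin{lem}\label{lem:dense}
For every $\varepsilon>0$, the cocycles $A'\in\F$ with $p_{A'}(f)<\varepsilon$ are dense in $\F$.
\end{lem}

\begin{proof}
Let $A\in\F$ have frame $\Phi$ and holonomy $h$ with infinite centralizer. Let $Z\neq\{1\}$ be a maximal torus of the centralizer. Write $\g=\g^Z\oplus\mathfrak m$, where $\mathfrak m\otimes\C$ is the sum of the nonzero weight spaces of $Z$. Since $\g$ has trivial center, $\mathfrak m\neq0$. The subalgebra generated by $\mathfrak m$ is normalized by $\g^Z$ and by $\mathfrak m$. So it is a nonzero ideal, and it equals $\g$.

Choose a basis of $\mathfrak m\otimes\C$ made of joint eigenvectors $Y$ of $Z$ and the $h_j$. The character of $Z$ on $Y$ maps onto the circle. So there are $z_0,\dots,z_d\in Z$ such that the commuting tuple
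$$
h^Y=(h_0z_0,\dots,h_dz_d)
$$
fixes $Y$. Let $K_Y$ be the identity component of the centralizer of $h^Y$. It contains $Z$, and its Lie algebra contains the real and imaginary parts of $Y$. A vector of $V$ fixed by every $K_Y$ is therefore fixed by $G$, and is zero. Each $K_Y$ is the union of its maximal tori. So there are finitely many tori $S_i\subset K_{Y_i}$, $1\leq i\leq q$, with $\bigcap_iV^{S_i}=0$. Put
$$
Q=P_{S_q}P_Z\cdots P_{S_2}P_Z\,P_{S_1}P_Z .
$$
An orthogonal projection preserves the norm of a vector only if it fixes the vector. Hence $|Qv|<|v|$ for all $v\neq0$, and $\|Q\|<1$. Choose $k\geq1$ with $|Q^kI(\Phi)|<\varepsilon/2$.

Apply Lemma \ref{lem:move} with $S=Z$ to pass from the holonomy $h$ to $h^{Y_1}$. Next apply it with $S=S_1$ and all $s_j=1$. Then use $Z$ to pass from $h^{Y_1}$ to $h^{Y_2}$, apply the lemma with $S_2$, and so on. Go through the list $S_1,\dots,S_q$ in this way $k$ times.

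At each of these $2qk$ steps, take $n$ so large that the cocycle stays in a prescribed open neighborhood of $A$, and the error in $I$ is less than $\varepsilon/(4qk)$. The projections have norm at most $1$, so the last frame $\Phi'$ satisfies $|I(\Phi')|<\varepsilon$. The last holonomy commutes with $Z$, so Lemma \ref{lem:generic} applies and finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}, part (2)]
By the Peter--Weyl theorem, the orthogonal complement of $L^2(\T^d)$ in $L^2(\T^d\times G)$ is the closed span of the functions
$$
(x,g)\mapsto\langle g^{-1}f(x),v\rangle,\qquad f\in L^2(\T^d,V),\ v\in V,
$$
with $V$ irreducible and nontrivial. Composition with $T_A$ replaces $f$ by $W_Af$. So $A$ is ergodic if and only if $p_A(f)=0$ for all such $V$ and all $f$ in a countable dense set of continuous functions.

By \eqref{eq:inf}, each set $\{A:p_A(f)<1/n\}$ is open. By Lemma \ref{lem:dense}, it meets the closure $\overline\F$ in a dense subset of $\overline\F$. The ergodic cocycles form the intersection of these countably many sets, and Baire's theorem applies in $\overline\F$.
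\end{proof}

\subsection{Examples}\label{subsec:examples}
We end with two explicit cocycles whose conjugacy classes are open.

\subsubsection*{The groups $G_2$, $\SO(7)$ and $\SO(8)$}
Let $d\geq2$. Realize $G_2\subset\SO(7)$ as the stabilizer of the form
$$
dt\wedge\omega+\operatorname{Re}(dz_1\wedge dz_2\wedge dz_3)
$$
on $\R\oplus\C^3$, where $\omega$ is the standard symplectic form. It contains $\SU(3)$ and the involution $h_0(t,z)=(-t,\bar z)$. With $y=x-\alpha/2$, put
$$
\Phi(x)=\diag\bigl(e^{\pi iy_1},\,e^{\pi iy_2},\,e^{-\pi i(y_1+y_2)}\bigr)\in\SU(3).
$$
This is a frame for $h_0$, $h_1=\diag(-1,1,-1)$, $h_2=\diag(1,-1,-1)$, and $h_j=1$ for $j>2$. The flat cocycle is $\Phi(x+\alpha)\Phi(x)h_0$, which is \eqref{eq:example}. It is null-homotopic in $G_2$, since every map $\T^2\to\SU(3)$ is null-homotopic.

The holonomy generates $\Gamma\cong(\Z/2)^3$. It acts on the seven real coordinate axes by its seven nontrivial characters $\chi_1,\dots,\chi_7$. So it acts on $\mathfrak{so}(7)=\Lambda^2\R^7$ by the characters $\chi_i\chi_j$ with $i<j$, none of which is trivial. Hence $\Gamma$ fixes no nonzero vector of $\mathfrak{so}(7)$, or of its subalgebra $\g_2$. The same holds for $\mathfrak{so}(8)$ and $\mathfrak{so}(7,1)$, which as $\Gamma$-modules are both $\mathfrak{so}(7)\oplus\R^7$. Theorem \ref{thm:rigid} therefore applies to \eqref{eq:example} in all four groups.

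\subsubsection*{The group $\SO(3)$ with one frequency}
On $\R\oplus\C$ put
$$
A(x)(t,z)=(-t,\ e(x)\bar z).
$$
The same computation shows that $A$ is flat, and that its holonomy generates the four diagonal matrices of $\SO(3)$. These fix no nonzero vector of $\mathfrak{so}(3)$. So the conjugacy class of $A$ is open and contains no ergodic cocycle. Unlike \eqref{eq:example}, this cocycle is not null-homotopic. See \cite{HPZ} for the classification of analytic one-frequency cocycles in $\SO(3)$.

\end{document}
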